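\documentclass[a4paper,leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\R{{\mathbb R}}
\newcommand\EE{{\mathcal E}}
\newcommand\G{{\mathcal G}}
\newcommand\K{{\mathcal K}}
\newcommand\vv{\textsc{v}}
\newcommand\diam{\mathop{\rm diam}}
\newcommand\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{NLS ground states on graphs by the direct method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adami, Serra and Tilli proved that the subcritical NLS energy on a noncompact
metric graph has a ground state of given mass whenever its infimum lies below
the level of the soliton. We give a short proof by the direct method: after
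adding a suitable multiple of the mass, the energy becomes weakly lower
semicontinuous on the set where the mass does not exceed the prescribed value.
No concentration--compactness argument or rearrangement is needed. The same
device gives short proofs of their results on minimizing sequences, on the sharp
threshold for a star with a terminal edge, and on graphs with one half-line.
\end{abstract}

\noindent{\small Keywords: nonlinear Schr\"odinger equation, metric graphs,
ground states, weak lower semicontinuity.}

\section{Introduction}

This paper is concerned with the minimization of the NLS energy
\[
E(u,\G)=\frac12\int_\G|u'|^2\,dx-\frac1p\int_\G|u|^p\,dx,\qquad 2<p<6,
\]
among functions of prescribed \emph{mass} $\mu>0$, that is, in the set
\[
H^1_\mu(\G):=\Bigl\{u\in H^1(\G):\ \int_\G|u|^2\,dx=\mu\Bigr\}.
\]
By a \emph{noncompact graph} $\G$ we mean a connected metric graph with finitely
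many edges, at least one of which is a half-line. What remains after deleting
the open half-lines is the \emph{compact core} $\K$. The space $H^1(\G)$ consists
of the continuous real functions on $\G$ that are $H^1$ on each edge. We write
\[
\EE_\G(\mu):=\inf_{u\in H^1_\mu(\G)}E(u,\G),
\]
and call \emph{ground state} of mass $\mu$ a function that attains the infimum.

Since mass can escape along a half-line, ground states need not exist
\cite{ast15}. The basic positive result is the criterion of Adami, Serra and Tilli
\cite[Theorem~3.3]{ast16}: \emph{a ground state of mass $\mu$ exists if}
\begin{equation}\label{below}
\EE_\G(\mu)<\EE_\R(\mu),
\end{equation}
where the right-hand side is the energy of the soliton of mass $\mu$ on the line.

Their proof has four stages. Two-sided a priori estimates are derived for almost
minimizers. These are used to show that $\EE_\G$ is strictly concave and strictly
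subadditive. The Brezis--Lieb lemma \cite{bl} then shows that a minimizing
sequence loses either none or all of its mass. Finally, a symmetric rearrangement
excludes total loss. Hofmann \cite{hofmann} recovered the criterion from an
abstract theory in which partitions of unity replace rearrangements, while
strict subadditivity and the Brezis--Lieb splitting remain. The recent
extensions in \cite{ags,cgs} follow the original scheme.

Our purpose is to show that the direct method is enough. Scale the problem so that
$\mu=1$, let $\theta=-\EE_\R(1)$, and consider
\[
F(u,\G)=E(u,\G)+\theta\int_\G|u|^2\,dx
\qquad\text{on the set}\qquad \int_\G|u|^2\,dx\le1 .
\]
On functions of mass $1$ we have only added a constant to $E$. On the line, by
the choice of $\theta$, the functional $F$ is nonnegative up to mass $1$. Hence
whatever escapes along a half-line carries away a nonnegative amount of $F$, and
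$F$, unlike $E$, is \emph{weakly lower semicontinuous}
(Proposition~\ref{lsc}). So $F$ has a minimizer. Under \eqref{below} the minimum
is negative, and then the minimizer has mass $1$, since otherwise a multiple of it
would do better.

This is the whole proof of the criterion (Theorem~\ref{main}). It takes for
granted only the basic properties of $H^1$ in one dimension. It does not split a
minimizing sequence or distinguish partial from total loss of mass, and it uses
neither the dependence of $\EE_\G(\mu)$ on $\mu$ nor the existence of solitons.
The alternative for minimizing sequences \cite[Theorem~3.2]{ast16}, which was a
step in the original proof, becomes a by-product (Theorem~\ref{seq}).

The last two sections play no part in this proof. They show that $F$ also gives
access to the other two principal results of \cite{ast16}: the sharp threshold
for a star with a terminal edge (Theorem~\ref{threshold}), and nonexistence on
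certain graphs with a single half-line (Theorem~\ref{one}).

\medskip

The ideas we combine have precedents. Relaxing a mass constraint to an inequality
is classical, see Lieb and Simon \cite{ls} and, for the NLS equation,
Bieganowski and Mederski \cite{bm}. Weak lower semicontinuity of an energy measured
from its threshold at infinity is familiar for linear Schr\"odinger operators;
compare the treatment of the HVZ theorem by Friesecke \cite{friesecke} and Lewin
\cite{lewin}. Inequality \eqref{fill} below is the usual homogeneity argument
behind strict subadditivity \cite{lions}. Attaching an exponential tail in order
to compare with the line is a device from the study of the critical case
\cite[Lemma~4.4]{ast17}. What appears to be new is Proposition~\ref{lsc}, and
its use in place of the concentration--compactness scheme.

\section{General properties of the energy}

Let $\G$ be a noncompact graph. We shall work in the set
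\[
B:=\bigl\{u\in H^1(\G):\ \|u\|_{L^2(\G)}\le1\bigr\},
\]
which is weakly closed in $H^1(\G)$. If $u\in B$, integrating $(u^2)'$ along a
simple path from any point of $\G$ to infinity gives
$\|u\|_{L^\infty}^2\le2\|u'\|_{L^2}$. Since
$\int_\G|u|^p\,dx\le\|u\|_{L^\infty}^{p-2}$, it follows that
\begin{equation}\label{coer}
E(u,\G)\ge\frac12\|u'\|_{L^2}^2-\frac1p\bigl(2\|u'\|_{L^2}\bigr)^{\frac p2-1}
\qquad\forall u\in B.
\end{equation}
As $\frac p2-1<2$, the energy is bounded below on $B$, and its sublevel sets in
$B$ are bounded in $H^1$ and in $L^\infty$, with bounds independent of $\G$.

\begin{remark}[Scaling]\label{scaling}
Let
\[
\alpha=\frac2{6-p},\qquad\beta=\frac{p-2}{6-p},\qquad\gamma=\frac{p+2}{6-p}>1 .
\]
The map $u\mapsto\mu^\alpha u(\mu^\beta\,\cdot)$ is a bijection from
$H^1_1(\mu^\beta\G)$ to $H^1_\mu(\G)$ that multiplies the energy by $\mu^\gamma$,
because $2\alpha-\beta=1$ and $2\alpha+\beta=p\alpha-\beta=\gamma$. We may
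therefore assume $\mu=1$, after multiplying all lengths by $\mu^\beta$. The line
is invariant under dilations, so
\begin{equation}\label{line}
\EE_\R(m)=-\theta m^\gamma\quad\forall m\ge0,\qquad\theta:=-\EE_\R(1).
\end{equation}
The number $\theta$ is finite by \eqref{coer}. It is positive since, for
$v\in H^1_1(\R)$ and small $t>0$, the function $\sqrt t\,v(t\,\cdot)$ has mass $1$
and energy
$\frac12t^2\|v'\|_{L^2}^2-\frac1pt^{\frac p2-1}\|v\|_{L^p}^p<0$.
\end{remark}

For any portion $X$ of a graph we now define
\[
F(u,X):=E(u,X)+\theta\int_X|u|^2\,dx .
\]
On a half-line, $F$ is almost nonnegative if $u$ is small at the origin.

\begin{lemma}\label{tail}
If $u\in H^1(\R^+)$ has mass $m\le1$, then
\[
F(u,\R^+)\ge-\omega\bigl(u(0)\bigr),\qquad\text{where}\quad
\omega(a):=\frac{a^2}8+\theta\bigl((1+a^2)^\gamma-1\bigr).
\]
\end{lemma}

\begin{proof}
Let $a=u(0)$, and extend $u$ to $\R$ by $ae^{x/2}$ for $x<0$. This adds $a^2$ to
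the mass and at most $a^2/8$ to the energy. Hence, by \eqref{line},
\[
F(u,\R^+)+\frac{a^2}8\ \ge\ \theta m-\theta(m+a^2)^\gamma
\ \ge\ \theta m-\theta(m+a^2)(1+a^2)^{\gamma-1}.
\]
The last expression is nonincreasing in $m$, so we may replace $m$ by $1$.
\end{proof}

\begin{proposition}[Lower semicontinuity]\label{lsc}
If $u_n\in B$ and $u_n\rightharpoonup u$ in $H^1(\G)$, then
$F(u,\G)\le\liminf_nF(u_n,\G)$.
\end{proposition}

\begin{proof}
Cut the half-lines of $\G$ at the points $x_1^R,\dots,x_N^R$ lying at distance $R$
from their origins, and let $\K_R$ be the compact piece. Lemma~\ref{tail},
applied to each of the $N$ unbounded pieces, gives
\[
F(u_n,\G)\ge F(u_n,\K_R)-\sum_{j=1}^N\omega\bigl(u_n(x_j^R)\bigr).
\]
On $\K_R$ we have $u_n\to u$ uniformly and $u_n'\rightharpoonup u'$ in $L^2$.
Therefore
\[
\liminf_nF(u_n,\G)\ge F(u,\K_R)-\sum_{j=1}^N\omega\bigl(u(x_j^R)\bigr).
\]
As $R\to\infty$ the right-hand side tends to $F(u,\G)$, because $u$ vanishes at
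infinity and $\omega(0)=0$.
\end{proof}

\section{Existence of ground states}

We can now prove the criterion.

\begin{theorem}\label{main}
Let $\G$ be a noncompact graph, $p\in(2,6)$ and $\mu>0$. If
$\EE_\G(\mu)<\EE_\R(\mu)$, then $\G$ has a ground state of mass $\mu$.
\end{theorem}

\begin{proof}
Assume $\mu=1$. Since $F=E+\theta$ on $H^1_1(\G)$, the hypothesis gives
$\inf_BF<0$. A minimizing sequence for $F$ in $B$ is bounded in $H^1(\G)$ by
\eqref{coer}, so by Proposition~\ref{lsc} the infimum is attained at some
$u\in B$, and $u\not\equiv0$.

If $v$ has mass $m\in(0,1)$ and $F(v,\G)\le0$, then
\begin{equation}\label{fill}
F\bigl(v/\sqrt m,\G\bigr)<\frac1m\,F(v,\G)\le F(v,\G),
\end{equation}
because the quadratic terms of $F$ are multiplied by $m^{-1}$, and the negative
term by $m^{-p/2}>m^{-1}$. Thus the minimizer $u$ has mass $1$. In particular it
minimizes $E=F-\theta$ on $H^1_1(\G)$.
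\end{proof}

To complete the picture, recall from \cite{ast15} that one always has
\begin{equation}\label{upper}
\EE_\G(\mu)\le\EE_\R(\mu).
\end{equation}
Indeed, functions of compact support are dense in $H^1_\mu(\R)$, and each of them
can be placed on a half-line of $\G$. In particular, every ground state of mass $1$
satisfies $F(u,\G)\le0$. The converse contains \cite[Corollary~3.4]{ast16}.

\begin{corollary}\label{comp}
If $E(v,\G)\le\EE_\R(\mu)$ for some $v\in H^1_\mu(\G)$, then $\G$ has a ground
state of mass $\mu$. When $\mu=1$, it suffices that $F(v,\G)\le0$ for some nonzero
$v\in B$.
\end{corollary}

\begin{proof}
In the first case, either $v$ is itself a ground state or Theorem~\ref{main}
applies. The second case reduces to the first by \eqref{fill}.
\end{proof}

\begin{theorem}\label{seq}
Let $\G$ be a noncompact graph. Every minimizing sequence $\{u_n\}$ for $E$ in
$H^1_\mu(\G)$ is bounded in $H^1(\G)$. If $u_n\rightharpoonup u$, then one of the
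following holds:
\begin{itemize}
\item[(i)] $u\equiv0$, $u_n\to0$ locally uniformly, and
$\EE_\G(\mu)=\EE_\R(\mu)$;
\item[(ii)] $u$ is a ground state of mass $\mu$, and $u_n\to u$ strongly in
$H^1(\G)$ and in $L^p(\G)$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume $\mu=1$. Boundedness follows from \eqref{coer}. Let $c=\EE_\G(1)+\theta$
be the infimum of $F$ on $H^1_1(\G)$, and let $m$ be the mass of $u$.
Proposition~\ref{lsc} and \eqref{upper} give $F(u,\G)\le c\le0$, so \eqref{fill}
excludes $0<m<1$. If $m=0$, then $c=0$ and (i) holds. If $m=1$, then $u$ is a
ground state. Moreover $u_n\to u$ in $L^2$, since the norms converge, and hence in
$L^p$ by the $L^\infty$ bound. Convergence of the energies now gives
$\|u_n'\|_{L^2}\to\|u'\|_{L^2}$, and (ii) follows.
\end{proof}

\section{The threshold for a star with a terminal edge}

From here on we need the standard properties of a ground state $u$
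(see \cite{ast15}). Passing to $|u|$, we take $u\ge0$. By the Lagrange multiplier
rule there is $\lambda\in\R$ such that
\begin{equation}\label{ode}
u''+u^{p-1}=\lambda u
\end{equation}
on every edge, and at each vertex the outgoing derivatives of $u$ add up to zero
(Kirchhoff's condition). At a zero of $u$ all outgoing derivatives must then
vanish, so uniqueness for \eqref{ode} and connectedness of $\G$ show that $u>0$
everywhere.

The next result is \cite[Theorem~4.4]{ast16}. Step (i) follows
\cite[Proposition~4.1]{ast16}. The first integral in step (iii) was used on the
same graphs in \cite{dst}, to study uniqueness.

\begin{theorem}\label{threshold}
Let $\G_\ell$ consist of $N\ge3$ half-lines and one terminal edge of length $\ell$,
joined at a vertex $\vv$. There is $C^*=C^*(N,p)>0$ such that $\G_\ell$ has a
ground state of mass $\mu$ if and only if $\mu^\beta\ell\ge C^*$.
\end{theorem}

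\begin{proof}
Assume $\mu=1$, and let $S$ be the set of those $\ell\ge0$ for which $\G_\ell$ has
a ground state. We identify the terminal edge with $[0,\ell]$, with $\vv$ at $0$.

\medskip\noindent\emph{(i) $S$ is not empty.}
Since $\EE_\R(2)=-2^\gamma\theta<-2\theta$, some compactly supported function of
mass $2$ on $\R$ has energy less than $-2\theta$. Cut the line into two halves
carrying mass $1$ each. On one of them the energy is less than $-\theta$. For large
$\ell$ this half of the function fits on the terminal edge, with the cut at the
tip, and can be extended by zero. Then Theorem~\ref{main} applies.

\medskip\noindent\emph{(ii) $S$ is closed and $0\notin S$.}
Let $u>0$ be a ground state on $\G_\ell$. Any two half-lines form a copy of $\R$ on
which $u$ has mass $m\in(0,1)$, because $N\ge3$. There
$F\ge\theta(m-m^\gamma)>0$ by \eqref{line}. Summing over all pairs, we see that $F$
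is positive on the union of the half-lines. Since $F(u,\G_\ell)\le0$, we get
$F(u,[0,\ell])<0$. Hence $\ell>0$, and $u^p/p>\theta u^2$ somewhere on the terminal
edge, that is,
\begin{equation}\label{peak}
\max_{[0,\ell]}u>(p\theta)^{1/(p-2)}.
\end{equation}

Now let $\ell_n\in S$ converge to some $\ell\ge0$, and let $u_n>0$ be ground states
on $\G_{\ell_n}$. Their $H^1$ and $L^\infty$ norms are bounded by \eqref{coer}.
Define $v_n$ on $\G_\ell$ as $u_n$ on the half-lines and as
$u_n(\min\{x,\ell_n\})$ on $[0,\ell]$. This does not increase the kinetic energy.
It changes the integrals of $u_n^2$ and $u_n^p$ by $O(|\ell_n-\ell|)$, and the
maximum on the terminal edge by $O(|\ell_n-\ell|^{1/2})$. Thus the functions
$w_n=v_n/\|v_n\|_{L^2}$ satisfy $\limsup_nF(w_n,\G_\ell)\le0$. A subsequence
converges weakly in $H^1(\G_\ell)$, and uniformly on $[0,\ell]$, to some $w\in B$.
We have $w\not\equiv0$ by \eqref{peak} and $F(w,\G_\ell)\le0$ by
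Proposition~\ref{lsc}, so $\ell\in S$ by Corollary~\ref{comp}.

\medskip\noindent\emph{(iii) The value at the tip.}
Let $u>0$ be a ground state on $\G_\ell$, and put $b=u(\ell)$ and
$W(s)=\frac\lambda2s^2-\frac1ps^p$. We claim that $W(b)<0$.

By \eqref{ode}, the function $\frac12|u'|^2-W(u)$ is constant on each edge. It is
zero on the half-lines, being integrable, and equals $-W(b)$ on the terminal edge,
since $u'(\ell)=0$. Suppose that $W(b)\ge0$. Then $\frac12|u'|^2\le W(u)$ on
$\G_\ell$, with equality on the half-lines. At $\vv$, therefore, the $N$ outgoing
derivatives along the half-lines have the same modulus $\sigma$, and the remaining
one has modulus at most $\sigma$. If $\sigma>0$, Kirchhoff's condition prevents the
first $N$ from all having the same sign. In any case two of them add up to zero, so
$u$ solves \eqref{ode} on the whole line $L$ formed by the corresponding
half-lines.

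Let $m\in(0,1)$ be the mass of $u$ on $L$. Integrating $|u'|^2=2W(u)$, and testing
\eqref{ode} with $u$, we find
\[
\lambda m-\frac2p\int_Lu^p\,dx=\int_L|u'|^2\,dx=\int_Lu^p\,dx-\lambda m .
\]
These identities give $E(u,L)=-\lambda m/(2\gamma)$. Since
$E(u,L)\ge-\theta m^\gamma$, we obtain $\lambda/2\le\theta\gamma m^{\gamma-1}$.
Outside $L$ the energy is at least $-\frac\lambda2(1-m)$, because $W(u)\ge0$. Hence
\[
E(u,\G_\ell)\ge-\theta\bigl(m^\gamma+\gamma m^{\gamma-1}(1-m)\bigr)>-\theta
\]
by strict convexity of $m\mapsto m^\gamma$. This contradicts \eqref{upper}.

\medskip\noindent\emph{(iv) If $\ell\in S$, then $\ell+\delta\in S$ for all small
$\delta>0$.}
With $u$ and $b$ as above, let $T=\int_{\G_\ell}|u'|^2\,dx$ and
$V=\int_{\G_\ell}u^p\,dx$. Testing \eqref{ode} with $u$ gives $\lambda=V-T$.
Extend $u$ to $\G_{\ell+\delta}$ by the constant $b$, and normalize it in $L^2$. The
result has energy
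\[
e(\delta)=\frac T{2(1+\delta b^2)}-\frac{V+\delta b^p}{p(1+\delta b^2)^{p/2}},
\qquad e'(0)=\frac{V-T}2\,b^2-\frac{b^p}p=W(b)<0 .
\]
So $e(\delta)<e(0)\le-\theta$ for small $\delta>0$, and Theorem~\ref{main} applies.

\medskip
By (i) and (ii), $C^*:=\min S$ exists and is positive. If some $t>C^*$ were not in
$S$, the largest element of $S\cap[0,t]$ would violate (iv). Thus $S=[C^*,\infty)$.
\end{proof}

\section{Nonexistence on graphs with one half-line}

So far we have used only that $\omega$ is continuous and vanishes at zero. The
fact that it vanishes quadratically yields \cite[Theorem~5.1]{ast16}. We start from
the same Sobolev inequality as the original proof, and Lemma~\ref{tail} replaces
its analysis of soliton tails. Below, $|\K|$ is the total length of $\K$.

\begin{theorem}\label{one}
There is $\eps=\eps(p)>0$ such that a graph $\G$ with exactly one half-line has no
ground state of mass $\mu$ whenever its compact core satisfies
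\[
\mu^\beta\diam(\K)<\eps\qquad\text{and}\qquad\mu^\beta|\K|>1/\eps .
\]
\end{theorem}

\begin{proof}
Assume $\mu=1$, suppose that $u>0$ is a ground state, and let $M=\max_\K u$.
Integrating $u'$ along a shortest path from a minimum point to a maximum point of
$u$ in $\K$, we get
\[
M\le|\K|^{-\frac12}\|u\|_{L^2(\K)}+\diam(\K)^{\frac12}\|u'\|_{L^2(\K)}
\le\sqrt{2\eps}\,\|u\|_{H^1(\K)} .
\]
By \eqref{coer}, the last norm is bounded in terms of $p$ alone. For small $\eps$
we thus have $M\le1$ and $M^{p-2}\le p\theta/2$, so that, with
$c=\min\{1,\theta\}$,
\[
F(u,\K)\ge\frac12\int_\K\bigl(|u'|^2+\theta u^2\bigr)\,dx\ge\frac c{4\eps}\,M^2 .
\]
On the half-line, Lemma~\ref{tail} gives $F\ge-\omega(M)\ge-CM^2$, where $C$ depends
only on $p$. If also $\eps<c/(4C)$, then $F(u,\G)>0$, contrary to \eqref{upper}.
\end{proof}

\end{document}
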